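\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
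\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title{Transition systems for jets of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every irreducible component of every jet scheme of a generic determinantal or Pfaffian variety is normal and Cohen--Macaulay, in any characteristic. Each component is a flat degeneration of a product of determinantal or Pfaffian varieties. In particular, the Hilbert series of the principal component of the jets of order $m-1$ is the $m$th power of the Hilbert series of the variety. This extends theorems of Jonov and of Ghorpade, Jonov, and Sethuraman, on first order jets of rank one matrices, to all ranks and orders. The proof places the components in a transition system of matrix Schubert varieties over $\KK[z]/\langle z^m\rangle$, and finds explicit square-free initial ideals for all of these varieties.
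\end{abstract}

\section{Introduction}

Let $\KK$ be an algebraically closed field and let $a,b,m$ be positive integers. Write $D_r$ for the variety of $a\times b$ matrices over $\KK$ of rank at most $r$. A \emph{jet} of order $m-1$ on $D_r$ is a matrix
\[
M=M^{(0)}+M^{(1)}z+\dots+M^{(m-1)}z^{m-1}
\]
whose minors of size $r+1$ vanish modulo $z^m$. These matrices are the points of the \emph{jet scheme} $\cJ_{m-1}(D_r)$, which is usually reducible. Its \emph{principal component} $Z$ is the closure of the set of jets with $\rank M^{(0)}=r$. Components always carry their reduced structure in this paper.

The variety $D_r$ is normal and Cohen--Macaulay \cite{HE}, and its Hilbert series is known. Much less has been established for its jets. Ko\v{s}ir and Sethuraman \cite{KS1} began the study of their components, which was continued by Yuen \cite{Yuen} and completed at the level of sets by Docampo \cite{Docampo}. For $r=1$ and $m=2$, a Gr\"obner basis for $Z$ was found in \cite{KS2}. Jonov \cite{Jonov} used it to prove that $Z$ is Cohen--Macaulay in this case, and Ghorpade, Jonov, and Sethuraman \cite{GJS} then discovered that the Hilbert series of $Z$ is the square of that of $D_1$. Some cases involving maximal minors are also understood \cite{CZ,KS1}, and Linshaw and Song \cite{LS} have constructed standard monomial bases for jets of infinite order.

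These results leave open whether, for all $r$ and $m$, the principal component is Cohen--Macaulay with Hilbert series
\begin{equation}\label{power-eq}
\Hilb(Z)=\Hilb(D_r)^m.
\end{equation}
We prove that it is. More generally, every component of $\cJ_{m-1}(D_r)$ is normal and Cohen--Macaulay, has an explicit square-free initial ideal, and is a flat degeneration of a product $D_{r_1}\times\dots\times D_{r_m}$ (Theorem~\ref{jet-thm} and Corollary~\ref{jet-cor}). The same holds for the jet schemes of Pfaffian varieties studied by De Negri and Sbarra \cite{DS}.

Our approach comes from the \emph{transition systems} of Marberg and Pawlowski \cite{MP}. Their idea is to compute the initial ideals of a whole family of ideals $I_w$ at once, by matching recurrences
\begin{equation}\label{trans-eq}
\textstyle I_w+\langle f\rangle=\bigcap_{v}I_v
\qquad\text{and}\qquad
J_w+\langle f\rangle=\bigcap_{v}J_v
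\end{equation}
for the ideals and for their proposed initial ideals $J_w$. The components of jet schemes are too few to be closed under such recurrences. We therefore enlarge the family to include all orbit closures for the row and column operations that are triangular modulo $z$. We call these \emph{periodic matrix Schubert varieties}.

\begin{example}\label{intro-ex}
Let $a=b=m=2$ and write $M=[x_{ij}+y_{ij}z]$. The ideal of $\cJ_1(D_1)$ is
\[
I=\langle x_{11}x_{22}-x_{12}x_{21},\ x_{11}y_{22}+x_{22}y_{11}-x_{12}y_{21}-x_{21}y_{12}\rangle,
\]
and its recurrence is
\[
I+\langle x_{11}\rangle=\langle x_{11},\,x_{12},\,x_{22}y_{11}-x_{21}y_{12}\rangle\cap\langle x_{11},\,x_{21},\,x_{22}y_{11}-x_{12}y_{21}\rangle .
\]
The initial ideal $\langle x_{12}x_{21},\,x_{22}y_{11}\rangle$ can be read from the matrix
\[
\left[\begin{smallmatrix}0&0&x_{11}&x_{12}\\0&0&x_{21}&x_{22}\\x_{11}&x_{12}&y_{11}&y_{12}\\x_{21}&x_{22}&y_{21}&y_{22}\end{smallmatrix}\right],
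\]
which has rank at most $2$ on $\cJ_1(D_1)$. One takes the antidiagonal terms of the minors of size $3$, such as $x_{22}y_{11}x_{22}$, and erases repeated variables.
\end{example}

This example also shows the main obstacle. The method in \cite{MP} starts from a containment $J_w\subseteq\init(I_w)$, but the minors here only place $J_w$ in the radical of $\init(I_w)$. In Section~\ref{ts-sect}, after some preliminaries, we replace this containment by geometric hypotheses and run the recurrence on the normalization. The induction then proves normality as well. Proving reducedness and normality together in this way follows an idea of Knutson \cite{Knutson}, and our use of connected fibers is modeled on \cite{MS}.

Section~\ref{msv-sect} verifies these hypotheses for periodic matrix Schubert varieties. When $m=1$, the resulting Theorem~\ref{msv-thm} gives the initial ideals found by Knutson and Miller \cite{KM} and, for alternating matrices, by Marberg and Pawlowski \cite{MP2022}. An affine version of the theory in \cite{KM} was proposed earlier in Brunson's thesis \cite{Brunson}. Section~\ref{jet-sect} contains the applications to jets.

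\section{Preliminaries}

\subsection{Initial ideals}

Let $A$ be a vector space over $\KK$ with a totally ordered finite set of coordinates, which we call \emph{variables}. Unless stated otherwise, initial ideals in $\KK[A]$ refer to the graded reverse lexicographic order. Thus, of two monomials of equal degree, the smaller has the larger exponent on the least variable where they differ.

\begin{proposition}\label{init-prop}
Let $I$ and $I'$ be homogeneous ideals in $\KK[A]$.
\begin{enumerate}
\item[(a)] If $\init(I+I')=\init(I)+\init(I')$ then $\init(I\cap I')=\init(I)\cap\init(I')$. See \cite[\S2.2]{MP}.
\item[(b)] If $f$ is a variable and $I$ contains all smaller variables, then $\init(I+\langle f\rangle)=\init(I)+\langle f\rangle$ and $\init(I:f)=(\init(I):f)$. See \cite[Prop.~15.12]{Eisenbud}.
\item[(c)] If the initial ideal $J$ of $I$ for some term order is square-free, then $\KK[A]/I$ is Cohen--Macaulay if and only if $\KK[A]/J$ is. This is a theorem of Conca and Varbaro \cite{CV}.
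\end{enumerate}
\end{proposition}

\subsection{Normality}

An irreducible variety is \emph{unibranch} if its normalization map is bijective, and hence a homeomorphism.

\begin{lemma}\label{uni-lem}
Let $E\to Y$ be a proper surjective morphism of irreducible varieties with connected fibers. If $E$ is unibranch then so is $Y$.
\end{lemma}

\begin{proof}
The map from the normalization $\widetilde E$ to $Y$ has connected fibers, and it factors through a surjection $\widetilde E\to\widetilde Y$. The fibers of $\widetilde Y\to Y$ are therefore connected as well as finite.
\end{proof}

\begin{lemma}[{Hironaka; see \cite[Ch.~III, Lem.~9.12]{Hartshorne}}]\label{hir-lem}
Let $t$ be a nonzero regular function on an irreducible variety. If the subscheme $\{t=0\}$ is irreducible and generically reduced, and its reduction is normal, then it is reduced.
\end{lemma}

\section{Geometric transition systems}\label{ts-sect}

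\subsection{Main definition}

Suppose a connected linear algebraic group $G$ acts linearly on $A$ with finitely many orbits, each stable under nonzero scalars. Let $W\subseteq A$ be a set of orbit representatives. Write $O_w$ for the orbit of $w\in W$, write $X_w$ for its closure, and set $v\le w$ when $v\in X_w$. The least element of $W$ is $0$.

Suppose we are also given an order-preserving map $\omega$ from sets of variables to $W$, such that $\omega(S)=0$ if and only if $S=\varnothing$. For each nonempty lower order ideal $\Omega\subseteq W$ define
\[
\textstyle X_\Omega=\bigcup_{w\in\Omega}X_w,\qquad I_\Omega=I(X_\Omega),\qquad J_\Omega=\left\langle \prod_{x\in S}x:\omega(S)\notin\Omega\right\rangle .
\]
A monomial with support $S$ lies in $J_\Omega$ exactly when $\omega(S)\notin\Omega$. Hence
\begin{equation}\label{lattice-eq}
J_{\Omega\cup\Omega'}=J_\Omega\cap J_{\Omega'}\qquad\text{and}\qquad J_{\Omega\cap\Omega'}=J_\Omega+J_{\Omega'}.
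\end{equation}
We write $I_w$ and $J_w$ when $\Omega=\{v:v\le w\}$. For $w\ne0$ let $f_w$ be the least variable not in $I_w$.

\begin{definition}\label{ts-def}
The pairs $(I_w,J_w)$ form a \emph{geometric transition system} if the following conditions hold for every $w\neq0$:
\begin{enumerate}
\item[(G1)] The set $X_w\cap\{f_w=0\}$ is equal to $X_{\Omega(w)}$ for some order ideal $\Omega(w)$.
\item[(G2)] We have $J_w+\langle f_w\rangle=J_{\Omega(w)}$ and $(J_w:f_w)=J_w$.
\item[(G3)] The variety $X_w$ is unibranch, and there is a morphism $s_w:O_w\to G$ with $s_w(M)\cdot w=M$.
\item[(G4)] Each maximal element of $\Omega(w)$ lies on an affine line in $X_w$ that meets $O_w$.
\end{enumerate}
\end{definition}

Condition (G1) is only set-theoretic, and no containment between $J_w$ and $\init(I_w)$ is assumed.

\begin{theorem}\label{ts-thm}
In a geometric transition system, every $X_w$ is normal and $\init(I_\Omega)=J_\Omega$ for every nonempty order ideal $\Omega$. Moreover $I_w+\langle f_w\rangle=I_{\Omega(w)}$ for all $w\neq0$.
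\end{theorem}

\subsection{Proof of Theorem~\ref{ts-thm}}

\begin{proof}
We use induction on $|\Omega|$, proving the claims about $w$ when $\Omega$ has greatest element $w$. The case $\Omega=\{0\}$ is clear.

First suppose the formula for the initial ideal holds for $\Omega_1$, $\Omega_2$, and $\Omega_1\cap\Omega_2$. By \eqref{lattice-eq},
\[
J_{\Omega_1\cap\Omega_2}=\init(I_{\Omega_1})+\init(I_{\Omega_2})\subseteq\init(I_{\Omega_1}+I_{\Omega_2})\subseteq\init(I_{\Omega_1\cap\Omega_2})=J_{\Omega_1\cap\Omega_2}.
\]
Equality holds throughout, so
\begin{equation}\label{sum-eq}
I_{\Omega_1}+I_{\Omega_2}=I_{\Omega_1\cap\Omega_2},
\end{equation}
and Proposition~\ref{init-prop}(a) gives $\init(I_{\Omega_1\cup\Omega_2})=J_{\Omega_1\cup\Omega_2}$. This settles the case when $\Omega$ has several maximal elements. By \eqref{sum-eq}, a function that is regular on $X_{\Omega_1}$ and on $X_{\Omega_2}$ is regular on their union.

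Now let $\Omega$ have greatest element $w\ne0$. Put $X=X_w$, $f=f_w$, and $D=X_{\Omega(w)}$. The inductive hypothesis applies to all order ideals in $\Omega(w)$. So the components of $D$ are normal, and a function on $D$ is regular as soon as it is regular on each component. Let $\nu:\widetilde X\to X$ be the normalization and let $\widetilde D\subset\widetilde X$ be the subscheme $\{f=0\}$. Since $\nu$ is a homeomorphism, the components of $\widetilde D$ are the prime divisors $\widetilde D_v=\nu^{-1}(X_v)_{\mathrm{red}}$ for maximal $v\in\Omega(w)$.

Fix such a $v$, and parametrize the line in (G4) as $\gamma(t)$ with $\gamma(0)=v$. The map $G\times\Aff^1\to X$ sending $(g,t)\mapsto g\cdot\gamma(t)$ is dominant with normal source, so it lifts to $\widetilde X$. Composing with $s_v$ gives
\[
\psi:O_v\times\Aff^1\to\widetilde X\qquad\text{with}\qquad\nu(\psi(M,t))=s_v(M)\cdot\gamma(t).
\]
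The map $\psi(-,0)$ is a section of $\nu$ over $O_v$. Hence the finite map $\widetilde D_v\to X_v$ is birational, and it is an isomorphism because $X_v$ is normal.

The function $\psi^*f$ has degree at most one in $t$ and vanishes at $t=0$. It is nonzero, since $f$ has no zeros on $O_w$ by (G1). It therefore vanishes to order exactly one along $O_v\times\{0\}$. This divisor dominates $\widetilde D_v$, so $f$ vanishes to order exactly one along $\widetilde D_v$. A principal ideal in a normal domain has no embedded primes, and so $\widetilde D$ is reduced.

Let $h\in\KK[\widetilde X]$. Its restriction to $\widetilde D$, viewed as a function on the set $D$, is regular on each component. It thus agrees on $D$ with some $h'\in\KK[X]$, and then $h-h'\in f\,\KK[\widetilde X]$. Hence
\[
\KK[\widetilde X]=\KK[X]+f\,\KK[\widetilde X].
\]
As $\KK[\widetilde X]$ is a finite graded $\KK[X]$-module, Nakayama's lemma gives $\widetilde X=X$. So $X$ is normal and $I_w+\langle f\rangle=I_{\Omega(w)}$.

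Finally, Proposition~\ref{init-prop}(b) and (G2) show that $\init(I_w)+\langle f\rangle=J_{\Omega(w)}=J_w+\langle f\rangle$. Since $I_w$ is prime, they also show that $f$ divides no minimal generator of $\init(I_w)$ or of $J_w$. These two monomial ideals are therefore equal.
\end{proof}

\section{Periodic matrix Schubert varieties}\label{msv-sect}

We treat two cases together. Let $\cB_n$ be the group of invertible $n\times n$ matrices over $\KK[[z]]$ that are lower triangular modulo $z$.
\begin{itemize}
\item In the \emph{generic case}, $\cA$ is the space of $a\times b$ matrices over $\KK((z))$, and $\cG=\cB_a\times\cB_b$ acts by $(g,h)\cdot M=gMh^\top$.
\item In the \emph{alternating case}, $a=b$, $\cA$ is the space of skew-symmetric matrices over $\KK((z))$ with zero diagonal, and $\cG=\cB_a$ acts by $g\cdot M=gMg^\top$.
\end{itemize}
Let $\cA_0\subset\cA$ consist of the matrices over $\KK[[z]]$. Set $A=\cA_0/z^m\cA_0$ and let $G$ be the reduction of $\cG$ modulo $z^m$. This group is connected, and its orbits are stable under scalars.

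The variables on $A$ are the coefficients $x_{ij}^{(l)}$ of $z^l$ in $M_{ij}$, for $0\le l<m$, with $i<j$ in the alternating case. We order them by increasing $l$, then by increasing $i+j$, breaking ties arbitrarily.

\subsection{Rank tables and orbits}

A \emph{cell} is an element of $\ZZ^2$, drawn in matrix coordinates. We order cells componentwise. The \emph{unfolding} of $M=\sum_lM^{(l)}z^l\in\cA$ is the $\ZZ\times\ZZ$ matrix $\widehat M$ with
\[
\widehat M_{i+sa,\,j+tb}=M_{ij}^{(s+t)}\qquad\text{for }1\le i\le a,\ 1\le j\le b,\text{ and }s,t\in\ZZ.
\]
It is invariant under translation by $(a,-b)$. We say that the cell $(i+sa,j+tb)$ lies in \emph{block} $(s,t)$ and has \emph{level} $s+t$. A cell \emph{carries} a variable if that entry of $\widehat M$ equals the variable up to sign. If two cells $c<c'$ both carry variables, then the variable at $c$ is the smaller one.

Let $\rk_M(i,j)$ be the rank of the part of $\widehat M$ in the cells $\le(i,j)$. This part has finitely many nonzero entries. The group $\cG$ acts on $\widehat M$ by lower triangular row and column operations, so it preserves $\rk_M$. For $M\in A$, the number $\rk_M(c)$ is defined at all cells $c$ of level $<m$. In the alternating case the unfolding of $z^{-l}M$ is alternating, so
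\begin{equation}\label{even-eq}
\rk_M(i,j)\text{ is even whenever }i\equiv j\pmod a.
\end{equation}

A \emph{partial permutation} is an element $w\in\cA$ with at most one nonzero entry in each row and column, each a power of $z$. In the alternating case, the entries below the diagonal are instead negatives of powers of $z$. The \emph{cells of $w$} are the nonzero positions of $\widehat w$, so $\rk_w(c)$ counts the cells of $w$ that are $\le c$. Let $W\subset A$ be the set of partial permutations with all exponents in $\{0,\dots,m-1\}$.

\begin{lemma}\label{orbit-lem}
Each $\cG$-orbit in $\cA$ contains a unique partial permutation, and each $G$-orbit in $A$ contains a unique $w\in W$. There is a morphism $s_w:O_w\to G$ with $s_w(M)\cdot w=M$.
\end{lemma}

\begin{proof}
Uniqueness holds since $\rk_w$ determines $w$. For existence, write $M_{ij}=\langle e_i,e_j'\rangle$ for a bilinear pairing over $\KK((z))$, with $e'=e$ in the alternating case. Extend the indices by $e_{i+a}=z^{-1}e_i$ and $e'_{j+b}=z^{-1}e'_j$. Then $\widehat M_{ij}$ is the constant term of $\langle e_i,e'_j\rangle$.

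Let $(p,q)$ be a minimal nonzero cell of $\widehat M$. Then $u=\langle e_p,e'_q\rangle$ is a unit of $\KK[[z]]$. Also $\langle e_i,e'_q\rangle$ and $\langle e_p,e'_j\rangle$ lie in $\KK[[z]]$ for $i<p+a$ and $j<q+b$. So the substitutions
\[
e_i\mapsto e_i-u^{-1}\langle e_i,e'_q\rangle e_p\quad(i\not\equiv p),\qquad e'_j\mapsto e'_j-u^{-1}\langle e_p,e'_j\rangle e'_q\quad(j\not\equiv q)
\]
come from $\cG$. In the alternating case we subtract both corrections from each $e_i$ with $i\not\equiv p,q$. This clears the row and column of the pivot. Rescale $e_p$ by $\pm u^{-1}$ and repeat on the remaining rows and columns.

For $M\in O_w$, apply this process to the polynomial lift of $M$. The rank table shows that the cells of $w$ can serve as pivots, in an order independent of $M$, and that what remains afterwards is zero modulo $z^m$. We only divide by the pivots, so the resulting element of $G$ is a regular function of $M$.
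\end{proof}

We call the partial permutation in the orbit of $M$ the \emph{type} of $M$.

\subsection{A periodic transition system}

An \emph{antidiagonal} is a finite sequence of cells, each strictly above and strictly to the right of the one before. If all cells of an antidiagonal $P$ carry variables, let $x^P$ be the product of the \emph{distinct} variables that occur. For $w\in W$ define
\begin{equation}\label{J-eq}
J_w=\left\langle x^P:\text{for some cell $c$ of level $<m$, all cells of $P$ are $\le c$ and }|P|>\rk_w(c)\right\rangle .
\end{equation}
The \emph{periodic matrix Schubert variety} $X_w$ is the closure of $O_w$ in $A$.

\begin{theorem}\label{msv-thm}
In both the generic and alternating cases, the following hold for all $w\in W$.
\begin{enumerate}
\item[(a)] We have $X_w=\{M\in A:\rk_M(c)\le\rk_w(c)\text{ for all cells $c$ of level }<m\}$.
\item[(b)] The initial ideal of $I(X_w)$ is $J_w$.
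\item[(c)] The variety $X_w$ is normal. In characteristic zero it has rational singularities.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{proof-sect}. We first develop the combinatorics needed for (G2), and then the geometry needed for (G3) and (G4).

\subsection{Antidiagonals}

For a set $S$ of variables, let $\rk_S(c)$ be the largest size of an antidiagonal whose cells are $\le c$ and carry variables in $S$. A monomial with support $S$ lies outside the ideal \eqref{J-eq} exactly when $\rk_S\le\rk_w$ at all cells of level $<m$. The next lemma is a periodic form of a fact underlying \cite{KM}.

\begin{lemma}\label{omega-lem}
There is a unique $\omega(S)\in W$ with $\rk_{\omega(S)}=\rk_S$ at all cells of level $<m$.
\end{lemma}

\begin{proof}
The function $\rk_S$ is invariant under translation by $(a,-b)$, vanishes at negative levels, and grows by $0$ or $1$ when one coordinate increases by $1$. We claim that
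\[
\delta(i,j):=\rk_S(i,j)-\rk_S(i-1,j)-\rk_S(i,j-1)+\rk_S(i-1,j-1)\ge0.
\]
Let $k=\rk_S(i-1,j-1)$. The claim is clear unless there are antidiagonals $P_0,\dots,P_k\le(i-1,j)$ and $Q_0,\dots,Q_k\le(i,j-1)$ carrying variables in $S$. In that case $P_k$ is in column $j$ and $Q_0$ is in row $i$.

Let $t$ be the least index for which $Q_t$ is strictly left of $P_t$. Suppose $Q_t$ is weakly above $P_t$. Then $t>0$, and $P_0,\dots,P_{t-1},Q_t,\dots,Q_k$ is an antidiagonal of size $k+1$ in the cells $\le(i-1,j-1)$, which is impossible. So $Q_t$ is strictly below $P_t$. Then $Q_0,\dots,Q_t,P_t,\dots,P_k$ is an antidiagonal of size $k+2$, which proves the claim.

The partial row and column sums of $\delta$ are at most $1$. So $\delta$ is the unfolding of a generic partial permutation with nonnegative exponents and rank table $\rk_S$. In the generic case we reduce it modulo $z^m$.

In the alternating case $\delta$ is symmetric, and we must check that it vanishes on each line $j=i+la$. The set of cells carrying $S$ avoids this line and is stable under reflection in it. In an antidiagonal of cells $\le(i,i+la)$, the part on either side of the line forms an antidiagonal together with its mirror image. Hence $\rk_S(i,i+la)$ is even for all $i$. By symmetry this number has the same parity as $\sum_{i'\le i}\delta(i',i'+la)$, so every term of this sum is zero.
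\end{proof}

\begin{lemma}\label{cone-lem}
Let $f$ be the variable carried by a minimal cell of $w\in W$. If $\rk_S\le\rk_w$ at all cells of level $<m$, then the same is true of $\rk_{S\cup\{f\}}$.
\end{lemma}

\begin{proof}
Let $P$ be an antidiagonal carrying variables in $S\cup\{f\}$, with cells $\le(i,j)$, where $(i,j)$ has level $<m$. We show by induction on $|P|$ that $|P|\le\rk_w(i,j)$. We may assume that some $(p,q)\in P$ carries $f$. Every cell carrying $f$ is a minimal cell of $w$. Splitting $P$ at $(p,q)$ gives
\[
|P|\le\rk_w(i,q-1)+1+\rk_w(p-1,j).
\]
As $\rk_w(p-1,q-1)=0$, the three terms count disjoint sets of cells of $w$, all of which are $\le(i,j)$.
\end{proof}

\subsection{Invertible permutations}\label{inv-sect}

In this subsection $a=b=n$, and $n$ is even in the alternating case. Congruences are modulo $n$. For a partial permutation $w$ let $\cO_w=\cG\cdot w$ and $\cY_w=\{M\in\cA:\rk_M\le\rk_w\text{ at all cells}\}$. Write $w(i)$ for the column of the cell of $w$ in row $i\in\ZZ$, with $w(i)=\infty$ if there is none.

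Each $w\in W$ has an invertible \emph{completion} $w^+$, obtained by adding entries of exponent $m$. In the generic case we match the zero rows with the zero columns in increasing order. In the alternating case we match the zero rows in consecutive pairs. The following is a version of Fulton's essential set argument \cite{Fulton}.

\begin{lemma}\label{complete-lem}
If $M\in\cA$ has $\rk_M\le\rk_w$ at all cells of level $<m$, then $M\in\cY_{w^+}$.
\end{lemma}

\begin{proof}
We treat the cells $(i,j)$ of level $\ge m$ by induction on $i+j$. If $w^+(i)\le j$ then
\[
\rk_M(i,j)\le\rk_M(i-1,j)+1\le\rk_{w^+}(i-1,j)+1=\rk_{w^+}(i,j).
\]
The same reasoning applies if the cell of $w^+$ in column $j$ is in a row $\le i$. Otherwise $w^+$ has one cell to the right of $(i,j)$ and one below it. These must be added cells in the same block as $(i,j)$, and they form an antidiagonal. This happens only in the alternating case with $i\equiv j$. There we get $\rk_M(i,j)\le\rk_{w^+}(i,j)+1$, and \eqref{even-eq} finishes the proof.
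\end{proof}

Now let $w$ be any invertible partial permutation. After multiplying by a power of $z$ and taking $m$ large, we have $w=w^+\in W$. Lemmas~\ref{orbit-lem} and \ref{complete-lem} then show that $\cO_w$ and $\cY_w$ are preimages of subsets of $A$. In other words, all but finitely many coordinates either vanish on these sets or are unconstrained. Discarding such coordinates, we regard $\cY_w$ as a finite-dimensional variety with open subset $\cO_w$. This pair is well-defined up to a product with affine space, which does not affect the properties below.

Let $L_w$ be the union of $\cO_w$ and all affine lines in $\cY_w$ that meet $\cO_w$.

\begin{proposition}\label{inv-prop}
If $w$ is an invertible partial permutation, then $\cY_w$ is irreducible and unibranch, and $\cY_w\setminus L_w$ has codimension at least two.
\end{proposition}

\begin{proof}
We adapt the usual Bott--Samelson induction. Let $\ell(w)$ be the number of pairs $i<i'$ with $1\le i\le n$ and $w(i)<w(i')$. This is finite since $w(i+n)=w(i)-n$. If $\ell(w)=0$ then $w(i)=d-i$ for a constant $d$. In this case $\cY_w$ is the linear space where $\widehat M_{ij}=0$ for $i+j<d$, and the claims are clear.

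Otherwise $w$ has an \emph{ascent} $i$, meaning that $w(i)<w(i+1)$, and $n\ge2$. Translating all unfoldings by $(1,1)$ if necessary, we may assume $1\le i<n$. Let $\SL_2(\KK)$ act on rows $i$ and $i+1$ of $M\in\cA$, and also on these columns in the alternating case. Its lower triangular subgroup $B$ acts through $\cG$. Call a cell \emph{stable} if its row, and in the alternating case also its column, is $\not\equiv i$. The group $\SL_2$ preserves $\rk_M$ at stable cells.

\medskip\noindent\emph{Step 1: rank tables.}
For a partial permutation $u$ with an ascent at $i$, let $u^-$ be obtained by swapping rows $i$ and $i+1$, and also these columns in the alternating case. For all other $u$ let $u^-=u$. In the alternating case an ascent at $i$ forces $u(i),u(i+1)\not\equiv i,i+1$, because $u(i)=i+1+ln$ is equivalent to $u(i+1)=i+ln$. It follows in both cases that $u^-$ has no ascent at $i$, and that $\ell(w^-)<\ell(w)$. Counting cells gives
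\begin{align}
\rk_{u^-}(i,j)&=\max\{\rk_{u^-}(i-1,j),\ \rk_{u^-}(i+1,j)-1\},\label{max-eq}\\
\rk_w(i,j)&=\min\{\rk_w(i-1,j)+1,\ \rk_w(i+1,j)\}.\label{min-eq}
\end{align}
The transposed formulas also hold in the alternating case.

By \eqref{min-eq}, the conditions at stable cells suffice to define $\cY_w$. So $\cY_w$ is $\SL_2$-stable and contains $\cY_{w^-}$. By \eqref{max-eq}, the table $\rk_{u^-}$ is a monotone function of the values of $\rk_u$ at stable cells. So these values determine $u^-$, and $u\in\cY_w$ implies $u^-\in\cY_{w^-}$.

\medskip\noindent\emph{Step 2: types along an $\SL_2$-orbit.}
Let $M$ have type $v$. The type of $g^{-1}M$ depends only on $gB\in\SL_2/B=\PP^1$. By Step 1 it is a partial permutation $u$ with $u^-=v^-$, and there are at most two of these. If there is only one, then the type is always $v^-$.

Suppose there are two, $u\ne u^-$, and let $j=u(i)$. The cells $(i\pm1,j)$ are stable, and $\rk_M(i+1,j)=\rk_M(i-1,j)+1$. So, in the columns $\le j$, exactly one combination of rows $i$ and $i+1$ of $\widehat M$, up to scalar, lies in the span of the earlier rows. Since $j\not\equiv i$ in the alternating case, the column operations do not affect this condition. Thus $g^{-1}M$ has type $u^-$ for exactly one coset $gB$, and type $u$ for all others.

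\medskip\noindent\emph{Step 3: the inductive step.}
Consider the proper map
\begin{equation}\label{E-eq}
\pi:E=\{(gB,M):g^{-1}M\in\cY_{w^-}\}\subseteq\PP^1\times\cY_w\longrightarrow\cY_w .
\end{equation}
By Steps 1 and 2, every fiber is a point or all of $\PP^1$, and the fibers over $\cO_w$ are points. The variety $E$ is a locally trivial bundle over $\PP^1$ with fiber $\cY_{w^-}$, so it is irreducible and unibranch by induction. Hence $\cY_w$ is irreducible of dimension $\dim\cY_{w^-}+1$, and it is unibranch by Lemma~\ref{uni-lem}.

Step 2 also shows that $g\cO_{w^-}\subseteq\cO_w$ for $g\notin B$, and so $gL_{w^-}\subseteq L_w$ for such $g$. Next, the orbit of any $M\in\cO_{w^-}$ under the upper unitriangular subgroup of $\SL_2$ is a line meeting $\cO_w$. In the alternating case this uses $M_{i+1,i+1}=0$, which removes the quadratic term. Thus $\cO_{w^-}\subseteq L_w$. Choosing representatives $g_t$, $t\in\Aff^1$, for the cosets other than $B$, we get
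\[
\textstyle\cY_w\setminus L_w\subseteq(\cY_{w^-}\setminus\cO_{w^-})\cup\bigcup_{t}g_t(\cY_{w^-}\setminus L_{w^-}).
\]
By induction the right side has dimension at most $\dim\cY_w-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{msv-thm}}\label{proof-sect}

\begin{proof}
First assume the matrices have the size required in Section~\ref{inv-sect}. By Lemma~\ref{complete-lem}, the preimage in $\cA_0$ of the closed set on the right side of (a) is $\cY_{w^+}$. By Proposition~\ref{inv-prop} the orbit $\cO_{w^+}$ is dense in this preimage, and it maps onto $O_w$. This proves (a). It also shows that $\cY_{w^+}$ is the product of $X_w$ with an affine space.

By (a), the order on $W$ is given by comparing rank tables at levels $<m$. So the map $\omega$ in Lemma~\ref{omega-lem} has the properties required in Section~\ref{ts-sect}, and the ideals $J_w$ defined there agree with \eqref{J-eq}. We now check Definition~\ref{ts-def} for $w\neq0$.

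Let $f$ be the least variable carried by a cell $c$ with $\rk_w(c)>0$. Then $c$ is a minimal cell of $w$ and all smaller variables vanish on $X_w$, so $f=f_w$. For $M\in X_w$ we have $f(M)=0$ if and only if $\rk_M(c)=0$. Hence (G1) holds with
\[
\Omega(w)=\{v\le w:\rk_v(c)=0\}.
\]
Likewise, if $\omega(S)\le w$, then $f\notin S$ if and only if $\rk_S(c)=0$. This is the first half of (G2), and Lemma~\ref{cone-lem} is the second half. Condition (G3) follows from Lemma~\ref{orbit-lem} and Proposition~\ref{inv-prop}.

If $v$ is maximal in $\Omega(w)$, then $X_v$ is a divisor in $X_w$ by Krull's theorem. So the preimage of $O_v$ meets $L_{w^+}$. Projecting a line to $A$ and translating it by $G$ gives (G4). Part (b) and normality now follow from Theorem~\ref{ts-thm}.

Since $m$ was arbitrary, $\cY_w$ is normal for every invertible $w$. In characteristic zero the map $\pi$ in \eqref{E-eq} is birational, so $\pi_*\mathcal O_E=\mathcal O_{\cY_w}$. Its higher direct images vanish because $E$ is a closed subscheme of $\PP^1\times\cY_w$. If $\cY_{w^-}$ has rational singularities, then so does $E$, and hence so does $\cY_w$. Induction on $\ell(w)$ completes the proof of (c).

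For matrices of any other size, choose an even $n\ge a,b$. Embed $A$ as the upper left corner of the space $A'$ of $n\times n$ matrices, and extend the order on the variables. Use primes for objects attached to $A'$. The projection $A'\to A$ maps $O'_w$ onto $O_w$. So $X_w=X'_w\cap A$, and this variety is a retract of $X'_w$. Direct summands inherit normality, and they inherit rational singularities by Boutot's theorem \cite{Boutot}. This gives (c).

For matrices and sets of variables supported in $A$, the new rank tables come from the old ones by repeating the last row and column of each block. This gives (a) and shows that $J_w=J'_w\cap\KK[A]$. Finally, $I_w=I'_w\cap\KK[A]$, and $I'_w$ is homogeneous for the grading by rows and columns. Hence $\init(I_w)=\init(I'_w)\cap\KK[A]=J_w$.
\end{proof}

\section{Applications to jet schemes}\label{jet-sect}

\subsection{Components as flat limits}

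In the alternating case, $D_r$ now denotes the Pfaffian variety of alternating matrices of rank at most $r$, and all ranks $r$ and $r_k$ below are even.

Let $\Gamma\supseteq G$ be the group of all invertible row and column operations over $\KK[z]/\langle z^m\rangle$, performed simultaneously in the alternating case. By the Smith normal form and its alternating analogue, the $\Gamma$-orbits in $A$ are indexed by sequences
\[
\br=(0\le r_1\le\dots\le r_m\le\min\{a,b\}),
\]
where $r_k$ counts the invariant factors $z^\lambda$ with $\lambda<k$. Let $Z_\br$ be the closure of this orbit. Put $R_k=r_1+\dots+r_k$, with $r_0=R_0=R_{-1}=0$. For $1\le k\le m$ define the block Hankel matrix
\[
H_k(M)=\left[M^{(s+t-k-1)}\right]_{1\le s,t\le k},\qquad\text{where $M^{(l)}=0$ for $l<0$.}
\]
It is the nontrivial part of $\widehat M$ in the cells $\le(a,kb)$. Its rank is that of the $\KK$-linear map defined by $M$ modulo $z^k$.

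\begin{theorem}\label{jet-thm}
In both the generic and alternating cases, the following hold for every $\br$.
\begin{enumerate}
\item[(a)] We have $Z_\br=\{M\in A:\rank H_k(M)\le R_k\text{ for }1\le k\le m\}$. The initial ideal of $I(Z_\br)$ is generated by the monomials $x^P$, where $P$ is an antidiagonal of $R_k+1$ variables in $H_k$ for some $k$.
\item[(b)] The variety $Z_\br$ is a Gr\"obner degeneration of $D_{r_1}\times\dots\times D_{r_m}$, so $\Hilb(Z_\br)=\prod_{k}\Hilb(D_{r_k})$.
\item[(c)] The variety $Z_\br$ is normal and Cohen--Macaulay. In characteristic zero it has rational singularities.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{jet-cor}
Every irreducible component of $\cJ_{m-1}(D_r)$ is normal and Cohen--Macaulay, and the principal component $Z$ satisfies \eqref{power-eq}. In the generic case with $0<r<\min\{a,b\}$, the variety $Z$ is Gorenstein if and only if $a=b$. In the alternating case it is always Gorenstein.
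\end{corollary}

\begin{proof}
The connected group $\Gamma$ preserves the jet scheme and has finitely many orbits, so each component is some $Z_\br$. A jet with $\rank M^{(0)}=r$ has $r$ unit invariant factors, and its other invariant factors vanish modulo $z^m$. Thus $Z=Z_{(r,\dots,r)}$.

By Stanley's theorem \cite{Stanley}, the Hilbert series of a graded Cohen--Macaulay domain determines whether it is Gorenstein. So $Z$ is Gorenstein exactly when $D_r$ is. For $D_r$ the stated criteria are in \cite[Cor.~8.9]{BV} and \cite{KL}.
\end{proof}

\subsection{Proof of Theorem~\ref{jet-thm}}

\begin{proof}
(a) Let $w\in W$ be the Smith normal form of type $\br$, with exponents increasing down the diagonal. In the alternating case it is block diagonal with $2\times2$ blocks. The set in (a) is closed, is $\Gamma$-stable, and contains $w$. It therefore contains $Z_\br\supseteq X_w$. We show that each $M$ in this set lies in $X_w$.

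Let $1\le i\le a$, $1\le j\le b$, and $0\le l<m$. Comparing with the four corners of the block of $(i,j+lb)$ gives
\begin{equation}\label{corner-eq}
\rk_M(i,j+lb)\le\min\{R_{l-1}+i+j,\ R_l+i,\ R_l+j,\ R_{l+1}\}.
\end{equation}
An entry of $w$ with exponent $\lambda$ in position $(s,s')$ contributes $\max\{0,\,l-\lambda-1+[s\le i]+[s'\le j]\}$ to $\rk_w(i,j+lb)$, where a bracket is $1$ if true and $0$ if false. In the generic case the total is
\[
R_{l-1}+\min\{i,r_l\}+\min\{j,r_l\}+\max\{0,\ \min\{i,j,r_{l+1}\}-r_l\}.
\]
This always equals one of the four terms in \eqref{corner-eq}. In the alternating case the total is the same, except that it is $R_l+i-1$ when $i=j$ is odd and $r_l<i<r_{l+1}$. There \eqref{even-eq} improves the bound $R_l+i$ by one.

So $M\in X_w$ by Theorem~\ref{msv-thm}(a), and $Z_\br=X_w$. Taking $M=\omega(S)$ shows that $\omega(S)\le w$ exactly when $\rk_S(a,kb)\le R_k$ for all $k$. Theorem~\ref{msv-thm}(b) now gives the initial ideal.

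\medskip
(b) We let $m$ points collide, as in the Beilinson--Drinfeld degenerations of affine Schubert varieties. Identify $A$ with matrix polynomials of degree $<m$, and fix distinct $c_1,\dots,c_m\in\KK$. By interpolation, the variety
\[
\Pi=\{M\in A:M(c_k)\in D_{r_k}\text{ for all }k\}
\]
is linearly isomorphic to $\prod_kD_{r_k}$. Let $\cZ\subseteq A\times\Aff^1$ be the closure of $\{(M,t):t\ne0,\ M(tz)\in\Pi\}$, which is irreducible. Its scheme-theoretic fiber $\cZ_0$ over $t=0$ is the Gr\"obner degeneration of $\Pi$ in which $x_{ij}^{(l)}$ has weight $m-l$ \cite[Thm.~15.17]{Eisenbud}. We prove that $\cZ_0=Z_\br$ by induction on $m$, the case $m=0$ being trivial.

Put $p_k=(z-tc_1)\cdots(z-tc_k)$. The $\KK$-linear map defined by $M$ modulo $p_k$ has a matrix that depends polynomially on $(M,t)$. At points of $\cZ$ with $t\ne0$ its rank is at most $R_k$, by the Chinese remainder theorem. The same bound holds at $t=0$, so $\cZ_0\subseteq Z_\br$ as sets by (a).

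Next, divide $M$ into four blocks with upper left block $M_{11}$ of size $r_1\times r_1$. Let $U\subseteq A\times\Aff^1$ be the open set where $M_{11}$ is invertible modulo $p_m$. On $U$ we may replace the coordinates of $M_{22}$ by those of the remainder
\[
N=M_{22}-M_{21}M_{11}^{-1}M_{12}\bmod p_m,
\]
which is alternating if $M$ is. For $t\ne0$, the conditions defining $\cZ$ say that $N=(z-tc_1)N'$, where $\deg N'<m-1$ and $\rank N'(tc_k)\le r_k-r_1$ for $k\ge2$.

Hence $\cZ\cap U$ is an open subset of the product of an affine space with the family attached to $\br'=(r_2-r_1,\dots,r_m-r_1)$. By induction $\cZ_0\cap U$ is reduced and consists of the points with $N\in zZ_{\br'}$. These include all matrices of Smith type $\br$ with $M_{11}$ invertible, which are dense in $Z_\br$.

So $\cZ_0$ is generically reduced, and its reduction is $Z_\br$. This variety is normal by Theorem~\ref{msv-thm}(c). Lemma~\ref{hir-lem} now shows that $\cZ_0=Z_\br$.

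\medskip
(c) In view of Theorem~\ref{msv-thm}(c), only the Cohen--Macaulay property remains. Compare monomials by degree, then by the weights in (b), and then reverse lexicographically. By (b) and Theorem~\ref{msv-thm}(b), the initial ideal of $I(\Pi)$ for this term order is the square-free ideal $J_w$. The product $\Pi$ is Cohen--Macaulay because its factors are \cite{HE,KL}. Two applications of Proposition~\ref{init-prop}(c) show that $\KK[A]/J_w$, and then $Z_\br$, is Cohen--Macaulay.
\end{proof}

\begin{remark}
For square generic matrices, the block companion matrix of $z^m+M(z)$ relates $Z_\br$ to a slice of one of the rank varieties of Eisenbud and Saltman \cite{ES}. In characteristic zero their results should give another approach to Theorem~\ref{jet-thm}(c) in that case. We have not used this connection.
\end{remark}

\begin{remark}
Two questions remain. Theorem~\ref{msv-thm} identifies the leading terms of a Gr\"obner basis, but gives no formula for its elements. Also, in positive characteristic we have proved the Cohen--Macaulay property for the varieties $Z_\br$, but not for every $X_w$.
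\end{remark}

\end{document}
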